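\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\UU}{\mathcal U}
\newcommand{\p}{\mathbf p}
\newcommand{\w}{\mathbf w}
\newcommand{\e}{\mathbf e}
\newcommand{\g}{\mathbf g}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\cc}{\mathbf c}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
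\title{Graphs with fewer edges than $K_{d+2}$ are faithful\\
unit distance graphs in $\RR^d$ for $d\ne 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, for $d\neq 3$, every graph with fewer than $\binom{d+2}{2}$
edges can be placed on distinct points of $\RR^d$ so that its edges are
exactly the pairs at distance one. For bipartite graphs and $d\ge3$, the
threshold is $\binom{d+3}{2}-6$. Both bounds are sharp, and they settle
two problems of Alon and Kupavskii. We also show that a graph of maximum
degree $\Delta$ has such a placement in $\RR^{\Delta+1}$, which is sharp
for $\Delta\ge 3$.

The proof starts from an orthogonal representation, built one vertex at a
time in the manner of Lov\'asz, Saks and Schrijver. All of its sign
changes lie on a single irreducible variety of unit frameworks, and we
use them to show that a generic framework on this variety has no unwanted
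unit distances.
\end{abstract}

\section{Introduction}

In this paper we determine how many edges it takes to prevent a graph
from being the unit distance graph of a set of points in $\RR^d$.

Let $G$ be a finite simple graph, and let $\p$ assign a point
$\p_v\in\RR^d$ to each vertex $v$. We call $(G,\p)$ a \defn{unit
framework} if every edge has length one.

We say that a unit framework is \defn{faithful} if its points are
distinct and no two non-adjacent vertices are at distance one. A graph
with such a framework is a \defn{faithful unit distance graph} in
$\RR^d$.

Faithfulness is a serious restriction. Every bipartite graph has a unit
framework with distinct points in $\RR^4$, on two orthogonal circles. On
the other hand, no fixed dimension holds faithful frameworks of all
bipartite graphs \cite{ES,AK}. The edges of a graph can force other pairs
to be at distance one, and so a subgraph of a faithful unit distance
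graph need not be one itself.

Without faithfulness, the basic extremal question is understood. The
complete graph $K_{d+2}$ has no unit framework in $\RR^d$. Erd\H{o}s and
Simonovits \cite{ES} asked whether, for $d\ge4$, every graph with fewer
edges has a unit framework with distinct points, and Frankl, Kupavskii
and Swanepoel \cite{FKS} proved that it does. Alon and Kupavskii
\cite{AK} posed the corresponding problem for faithful frameworks, both
for all graphs and for bipartite graphs, and gave bounds in the bipartite
case. Here we solve both of their problems in every dimension $d\ge 3$.

Our approach follows an idea of Connelly, Gortler and Theran \cite{CGT}.
They start from the orthogonal representations of Lov\'asz, Saks and
Schrijver \cite{LSS}, which Alfakih \cite{Alf} had turned into frameworks
by rescaling the vectors. These frameworks could be very special.
Irreducibility and dimension counts are used in \cite{CGT} to pass from
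them to generic frameworks that are universally rigid.

We make a similar passage for unit distances. An orthogonal
representation gives a unit framework on a sphere, usually with many
unwanted coincidences. Rescaling its vectors by $\pm1$ gives more such
frameworks, and we arrange for all of them to lie on one irreducible
variety. Each possible coincidence can then be ruled out separately,
using a choice of signs adapted to it, and a generic point avoids them
all at once.

\section{Background}\label{sec:background}

Fix a dimension $d\ge1$. Throughout, $\Sigma\subset\RR^d$ is the sphere
of radius $1/\sqrt2$ about the origin. Two points of $\Sigma$ are at
distance one exactly when they are orthogonal. Accordingly, in our
orthogonal representations it is \emph{adjacent} vertices that get
orthogonal vectors. (The papers \cite{LSS,CGT,Hall} work with the
complement.)

\subsection{Intersections of unit spheres}

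We will need complex points, and for $\x\in\CC^d$ we write
$|\x|^2:=\x\cdot\x$, with no conjugation. For a tuple
$X=(\x_1,\dots,\x_k)$ with $0\le k\le d$, let
\[
S(X):=\{\y\in\CC^d : |\y-\x_i|^2=1 \text{ for all } i\}.
\]
Suppose that $k\ge 1$ and that the Gram matrix of the vectors
$\x_i-\x_1$, $i\ge2$, is non-singular. Then $X$ has a circumcenter $\cc$
in its affine span $\aff X$, and a squared circumradius $r^2$. Let $Y$ be
the $(d-k+1)$-dimensional linear space orthogonal to $\aff X$. We have
\begin{equation}\label{eq:sphere}
S(X)=\{\cc+\z : \z\in Y,\ |\z|^2=1-r^2\}.
\end{equation}
We call $X$ \defn{regular} if, in addition, $r^2\ne1$. The empty tuple is
also regular. Regularity is a Zariski open condition, defined over $\QQ$.

Let $X$ be regular. Then $S(X)$ is smooth of dimension $d-k$. It is
irreducible if $k<d$, and consists of two points if $k=d$. For every
$\y\in S(X)$, the vectors $\y-\x_i$ are linearly independent.

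Any $k\le d$ affinely independent points of $\Sigma$ are regular, with
$r^2\le1/2$. For them, the real points of $S(X)$ form a sphere of
positive radius (or all of $\RR^d$, when $k=0$).

\begin{lemma}\label{lem:sphere}
Let $X$ consist of $k\le d$ affinely independent points of $\Sigma$, and
let $\x\in\RR^d\setminus\aff X$.
\begin{enumerate}
\item[(a)] If $k<d$, then $|\x-\y|\notin\{0,1\}$ for all $\y$ in a dense
open subset of the real points of $S(X)$.
\item[(b)] If $X$ is a linear basis of $\RR^d$ and $\x\in\Sigma$, then
$|\x-\y|\notin\{0,1\}$ for both points $\y\in S(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The case $k=0$ is clear. Otherwise, on the set \eqref{eq:sphere}, the
function $|\x-\y|^2$ differs by a constant from $-2\z\cdot(\x-\cc)$. This
is a non-zero linear function on $Y$, and $\dim Y\ge2$, so its level sets
are nowhere dense in the sphere.

(b) A point $\z\in\Sigma$ is at distance one from $\y$ if and only if
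$2\z\cdot\y=|\y|^2-1/2$. This equation holds on $X$. Thus $\y\ne0$, and
the equation defines the hyperplane $\aff X$. So $|\x-\y|\ne1$. Since
$\aff X$ misses the origin, $|\y|^2\ne1/2$, and so $\y\neq\x$.
\end{proof}

\subsection{Faithful frameworks of graphs}

Following \cite{AK}, let $g(d)$ be the least number of edges in a graph
that is not a faithful unit distance graph in $\RR^d$. Let $g_2(d)$ be
the same minimum over bipartite graphs. The graph $K_{d+2}$ shows that
$g(d)\le\binom{d+2}{2}$. Alon and Kupavskii \cite{AK} proved the
following.

\begin{theorem}
For $d\ge4$ we have $\binom{d+2}{2}\le g_2(d)\le\binom{d+3}{2}-6$.
\end{theorem}

\begin{remark}\label{rem:Fd}
We recall their example $F_d$, which also makes sense for $d=3$, where it
is $K_{3,3}$. Its vertices are $a_1,\dots,a_d,b_1,\dots,b_d$, and $a_i$
is adjacent to $b_j$ when $i\le3$ or $i>j$. It has maximum degree $d$,
and its number of edges is
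\begin{equation}\label{eq:count}
2d+\sum_{i=3}^{d}i=\binom{d+3}{2}-6 .
\end{equation}
Suppose it had a faithful framework in $\RR^d$. Three distinct points of
a sphere are not collinear. So $a_1,a_2,a_3$ confine all the $b_j$ to an
affine space of dimension $d-2$, and $b_1,b_2,b_3$ are affinely
independent. For $i\ge4$, the hyperplane of points equidistant from $a_1$
and $a_i$ contains $b_1,\dots,b_{i-1}$ but not $b_i$. Thus all $d$ of the
$b_j$ are affinely independent, which is impossible.
\end{remark}

Problems 1 and 2 of \cite{AK} ask for the values of $g(d)$ and $g_2(d)$.
In particular, that paper raises the question:
\begin{center}
\emph{Is $g(d)=\binom{d+2}{2}$ for every $d\ge4$?}
\end{center}
Our main result says that it is.

\begin{theorem}\label{thm:main}
Let $G$ have fewer than $\binom{d+2}{2}$ edges. Then $G$ is a faithful
unit distance graph in $\RR^d$, unless $d=3$ and $G$ is $K_{3,3}$,
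possibly with isolated vertices added. Thus $g(3)=9$, and
$g(d)=\binom{d+2}{2}$ for all other $d\ge1$.
\end{theorem}

This contains the solution in \cite{FKS} of the question of Erd\H{o}s and
Simonovits. We also close the gap in the bipartite problem.

\begin{theorem}\label{thm:bip}
For every $d\ge3$ we have $g_2(d)=\binom{d+3}{2}-6$.
\end{theorem}

For graphs of maximum degree $\Delta$, faithful frameworks were found in
$\RR^{2\Delta+1}$ by Erd\H{o}s and Simonovits \cite{ES}, and in
$\RR^{2\Delta}$ by Maehara and R\"odl \cite{MR}. Our method gives the
optimal dimension.

\begin{theorem}\label{thm:deg}
Let $G$ have maximum degree $\Delta\ge1$. Then $G$ is a faithful unit
distance graph in $\RR^{\Delta+1}$. If no three vertices of degree
$\Delta$ have the same neighborhood, then it is a faithful unit distance
graph in $\RR^{\Delta}$.
\end{theorem}

\begin{remark}
The graph $F_\Delta$ shows that $\Delta+1$ cannot be lowered when
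$\Delta\ge3$. The first statement is close to Hall's recent Delta Theorem
\cite{Hall}, which gives vectors in $\RR^{\Delta+1}$ that are orthogonal
exactly on the edges of $G$. That theorem does not make the normalized
vectors distinct. The second statement was known for bipartite graphs,
where it is enough to impose the hypotheses on one side
\cite[Theorem 1.1]{AK}. Saving this last dimension is also what
Theorem~\ref{thm:main} requires, and it cannot be done on $\Sigma$.
\end{remark}

The algebraic geometry that we use is collected in the appendix.

\section{Frameworks from orthogonal representations}

Let the vertices of $G$ be linearly ordered. We write $B(v)$ for the set
of neighbors of $v$ that come before $v$, and $b(v):=|B(v)|$.

\subsection{Seeds}

\begin{definition}\label{def:seed}
Suppose that $b(v)\le d$ for all $v$. We call $v$ \defn{free} if $b(v)<d$
and \defn{pinned} if $b(v)=d$. Suppose also that no pinned vertex has a
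later neighbor. A \defn{seed} for $G$ assigns a point $\w_v\in\Sigma$ to
each free vertex, so that
\begin{enumerate}
\item[(i)] adjacent free vertices get orthogonal vectors;
\item[(ii)] for every vertex $v$, the vectors $\w(B(v))$ are linearly
independent.
\end{enumerate}
If $y$ is pinned and $u$ is its last neighbor, let $\g_y\in\Sigma$ be
orthogonal to $\w(B(y)-u)$. This determines $\g_y$ up to sign. The seed
is \defn{strong} if, in addition,
\begin{enumerate}
\item[(iii)] whenever two pinned vertices $y,y'$ have different
neighborhoods and the same last neighbor $u$, we have $b(u)\le d-2$ and
$\g_y\cdot\g_{y'}\ne0$.
\end{enumerate}
\end{definition}

Replacing any $\w_v$ by $-\w_v$ gives another seed. Moving the pinned
vertices to the end of the order changes none of the sets $B(v)$, and we
always assume that this has been done.

We build seeds by the algorithm of \cite{LSS}, which chooses each vector
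orthogonal to those of its earlier neighbors. The idea of running it in
the greedy order below is due to Hall \cite{Hall}, and the next lemma is
a variant of his result. We give a direct proof, which also controls the
position of the spans. Let $E_j:=\spn(\e_1,\dots,\e_j)$, and measure the
distance between subspaces by the norm of the difference of their
orthogonal projections.

\begin{lemma}\label{lem:greedy}
Let $H$ have maximum degree at most $t$, where $t\ge 0$. Order its
vertices by repeatedly choosing a vertex with the fewest neighbors among
those already chosen. For every $\eta>0$, there are non-zero vectors
$\w_v\in\RR^t$, one for each $v$ with $b(v)<t$, with the following
properties. Adjacent vertices get orthogonal vectors. For every $v$ and
every $j\le b(v)$, the vectors of the first $j$ members of $B(v)$ span a
$j$-dimensional space within distance $\eta$ of $E_j$.
\end{lemma}
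\begin{proof}
A vertex with $b(v)=t$ has no later neighbor, so the statement makes
sense. We show by induction on $k$ that, for every $\eta>0$, we can meet
all the requirements that involve only vectors of the first $k$ vertices.
For $k=0$ there is nothing to do.

Let $u$ be vertex number $k+1$, and let $i:=b(u)$. We may assume that
$i<t$. Consider a later neighbor $v$ of $u$, and let $j$ be its number of
neighbors among the first $k$ vertices. The choice of $u$ gives $j\ge i$,
and the degree bound gives $j<t$. Set
\[
\x:=\e_{i+1}+\varepsilon\e_{i+2}+\dots+\varepsilon^{t-i-1}\e_t .
\]
For $i\le j<t$ and $\varepsilon>0$, the space $E_j+\RR\x$ has dimension
$j+1$, and it tends to $E_{j+1}$ as $\varepsilon\to0$. Fix $\varepsilon$
so that each of these spaces is within $\eta/2$ of its limit.

Now apply the inductive hypothesis with a tolerance $\eta'<\eta$, and let
$\w_u$ be the projection of $\x$ onto $\w(B(u))^\perp$. Since
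$\x\perp E_i$, we have $\w_u\to\x$ as $\eta'\to0$. So, for $v$ as above,
the span of the vectors of its first $j+1$ neighbors tends to
$E_j+\RR\x$. Any small enough $\eta'$ completes the step.
\end{proof}

\begin{corollary}\label{cor:seed}
Let $T$ be a set of at most $d$ vertices, and suppose that $G-T$ has
maximum degree at most $t:=d-|T|$. Then some ordering of $G$ has a strong
seed in which every pinned vertex lies outside $T$ and is adjacent to all
of $T$.
\end{corollary}
\begin{proof}
Write $\RR^d=\RR^t\oplus\RR^{|T|}$. Put $T$ first, and give its vertices
an orthogonal basis of the second summand. Apply Lemma~\ref{lem:greedy}
to $G-T$ in the first summand, with $\eta$ small, and scale all the
vectors to lie on $\Sigma$. Each $\w(B(v))$ is then independent.

The vertices still without a vector have $t$ earlier neighbors outside
$T$, and no later neighbors. Those adjacent to all of $T$ are exactly the
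pinned vertices. Any other such vertex $v$ is free, and we give it any
point of $\Sigma$ orthogonal to $\w(B(v))$. This is a seed.

Let $y,y',u$ be as in (iii). Since the neighborhoods of $y$ and $y'$
differ, $t\ge1$, and so $u\notin T$. The vertex $u$ has two later
neighbors in $G-T$, which gives $b(u)\le|T|+t-2=d-2$. The vectors $\g_y$
and $\g_{y'}$ lie in $\RR^t$, and are normal to hyperplanes of $\RR^t$
close to $E_{t-1}$. Thus they are not orthogonal.
\end{proof}

\subsection{The variety through a seed}

For the rest of this section, $G$ has a seed $\w$. Let $H$ be the
subgraph induced by an initial segment of its free vertices.

\begin{definition}
Let $\UU(H)$ be the set of complex configurations $\p$ of $H$ such that,
for every $v$, the tuple $\p(B(v))$ is regular and $\p_v\in S(\p(B(v)))$.
\end{definition}

The points of these configurations are not confined to $\Sigma$. The set
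$\UU(H)$ is locally closed, it is defined over $\QQ$, and it contains the
restriction of every seed.

\begin{lemma}\label{lem:irr}
$\UU(H)$ is smooth and irreducible, of dimension $\sum_{v\in H}(d-b(v))$.
\end{lemma}
\begin{proof}
We use induction, starting from the empty graph. Let $v$ be the last
vertex of $H$. Forgetting $\p_v$ maps $\UU(H)$ onto the subset of
$\UU(H-v)$ where $\p(B(v))$ is regular. This subset is Zariski open, and
the seed shows that it is non-empty. The map is smooth, because the
vectors $\p_v-\p_u$, $u\in B(v)$, are independent. Its fibers are
irreducible of dimension $d-b(v)$, because $v$ is free. Now apply
Lemma~\ref{lem:fibers}.
\end{proof}

\begin{definition}
A real unit framework $(G,\p)$ is \defn{generic} if, for every vertex
$v$, the point $\p_v$ has transcendence degree $d-b(v)$ over the field
generated by the coordinates of the earlier points.
\end{definition}

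\begin{lemma}\label{lem:generic}
Let $(G,\p)$ be generic. Then the restriction of $\p$ to $H$ is a generic
point of $\UU(H)$. Moreover, $\p(A)$ is regular for every set $A$ of
vertices of $H$ such that $\w(A)$ is linearly independent.
\end{lemma}
\begin{proof}
The first statement implies the second, since regularity of $\p(A)$ is a
Zariski open condition over $\QQ$ that holds at the seed. Suppose that
both hold for $H-v$, where $v$ is the last vertex of $H$. Then $\p(B(v))$
is regular, so the restriction of $\p$ lies in $\UU(H)$. By
Lemma~\ref{lem:irr}, its transcendence degree is $\dim\UU(H)$.
\end{proof}

\section{Example: a path in $\RR^2$}

Consider the path with vertices $1,2,3,4$, in this order, and let $d=2$.
All four vertices are free. In any seed, $\w_3=\pm\w_1$, and so $\w_4$ is
at distance one from $\w_1$. No seed is faithful, and no perturbation
within $\Sigma$ helps.

Now hold the first three points still, and let $\p_4$ leave $\Sigma$
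along the unit circle about $\w_3$. If $\w_1=\w_3$, the unwanted distance
stays equal to one. If $\w_1=-\w_3$, it changes. Both choices lie on the
same irreducible variety. So the second choice shows that
$|\p_1-\p_4|\ne1$ at every generic point, including those near the first
choice.

\section{Generic frameworks have no unwanted unit distances}

We now examine the non-adjacent pairs in a generic framework, according
to whether their vertices are free or pinned.

\subsection{A sign change takes care of any pair with a free vertex}

\begin{lemma}\label{lem:free}
Suppose that $G$ has a seed and that $(G,\p)$ is generic. Let $x,y$ be
distinct non-adjacent vertices, at least one of them free. Then
$|\p_x-\p_y|\notin\{0,1\}$.
\end{lemma}
\begin{proof}
We may assume that $x$ comes before $y$, so that $x$ is free. Let $\w$ be
a seed, and let $X:=\w(B(y))$. Since $X$ is linearly independent,
$\aff X$ misses the origin, and so it cannot contain both $\w_x$ and
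$-\w_x$. As $x\notin B(y)$, changing the sign of $\w_x$ does not affect
$X$. Thus we may assume that $\w_x\notin\aff X$. Define
\[
f(\x,\y):=|\x-\y|^2\,\bigl(|\x-\y|^2-1\bigr).
\]

Suppose first that $y$ is free, and let $H$ be the initial segment ending
at $y$. Keep the vertices before $y$ at their seed positions. By
Lemma~\ref{lem:sphere}(a), we can place $y$ at some $\y\in S(X)$ with
$f(\w_x,\y)\ne0$. This is a point of $\UU(H)$. From
Lemma~\ref{lem:generic}, we get $f(\p_x,\p_y)\neq0$.

Suppose next that $y$ is pinned, and let $H$ consist of all the free
vertices. For $\mathbf q\in\UU(H)$ with $\mathbf q(B(y))$ regular, let
$\cc\pm\z$ be the two points of $S(\mathbf q(B(y)))$, and set
\[
F(\mathbf q):=f(\mathbf q_x,\cc+\z)\,f(\mathbf q_x,\cc-\z).
\]
This expression is even in $\z$, and the matrix $\z\z^t$ is $1-r^2$ times
the orthogonal projection onto $Y$. So $F$ is a rational function over
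$\QQ$, defined wherever $\mathbf q(B(y))$ is regular. By
Lemma~\ref{lem:sphere}(b), it is non-zero at $\w$. It is therefore
non-zero at the restriction of $\p$, where one of its factors is
$f(\p_x,\p_y)$.
\end{proof}

\subsection{Two pinned vertices can be compared by setting one free}

Neither of two pinned vertices can move on its own. We will find a
second ordered graph, for which the same points are still generic, and in
which one of the two is free.

\begin{lemma}\label{lem:pinned}
Suppose that $G$ has a strong seed and that $(G,\p)$ is generic. Let
$y,y'$ be pinned vertices with different neighborhoods. Then
$|\p_y-\p_{y'}|\notin\{0,1\}$.
\end{lemma}
\begin{proof}
If $\p_y=\p_{y'}$, then a vertex of $B(y)\setminus B(y')$ is at distance
one from $y'$, contrary to Lemma~\ref{lem:free}. So suppose that
$|\p_y-\p_{y'}|=1$.

Let $\w$ be the strong seed. Let $u$ be the last vertex of
$B(y)\cup B(y')$, where we may assume that $u\in B(y)$. Let $H$ be the
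subgraph induced by the vertices before $u$, and let $K$ be the field
generated by their coordinates.

We first show that $\p_y$ is not algebraic over $K$. Suppose that it is.
The point $\p_u$ is generic over $K$ in the irreducible variety
$S:=S(\p(B(u)))$. So the equation $|\z-\p_y|^2=1$, which holds at
$\z=\p_u$, holds for all $\z\in S$. Form an ordered graph from $H$ by
appending $u$, then a new vertex $u'$ with $B(u'):=B(u)$, and then $y$.
Here $u$ and $y$ keep their earlier neighbors. This graph has a seed,
with $\w_{u'}:=\w_u$. Since $S$ is smooth and has a real point,
Lemma~\ref{lem:real} gives a real point $\p_{u'}\in S$ that is generic
over $K(\p_u)$. We obtain a generic framework in which the non-adjacent
vertices $u'$ and $y$ are at distance one. This contradicts
Lemma~\ref{lem:free}.

By Lemma~\ref{lem:generic}, the set $S(\p(B(y)-u))$ is a curve. It
contains $\p_y$, and so $\p_y$ has transcendence degree exactly one over
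$K$. Let $G_1$ be obtained from $H$ by appending $y$, with earlier
neighbors $B(y)-u$. In $G_1$ the vertex $y$ is free. Giving it the vector
$\g_y$ yields a seed, and $\p$ restricts to a generic framework of $G_1$.
There are now two cases. In both, $B$ and $b$ continue to refer to $G$.

Suppose that $u\notin B(y')$. Then we can append $y'$ to $G_1$ as a
pinned vertex, with its original neighbors. The seed is unchanged, and
the framework is still generic. Lemma~\ref{lem:free}, applied to $y$ and
$y'$, gives a contradiction.

Suppose instead that $u\in B(y')$. Form $G_2$ from $G_1$ by appending
\[
u \text{ with earlier neighbors } B(u)+y,
\qquad\text{and then}\qquad
y' \text{ with earlier neighbors } B(y')-u+y .
\]
Since $|\p_y-\p_{y'}|=1$, the configuration $\p$ restricts to a unit
framework of $G_2$. By (iii) in Definition~\ref{def:seed}, we have
$b(u)+1<d$. So in $G_2$ the vertex $u$ is free and $y'$ is pinned.

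Next we check that $G_2$ has a seed. As $\w(B(y))$ is a basis,
$\g_y\cdot\w_u\ne0$. But $\w_u$ is orthogonal to $\w(B(u))$, so $\g_y$ is
not in the span of $\w(B(u))$. In the same way, $\g_y\cdot\g_{y'}\ne0$
shows that $\g_y$ is not in the span of $\w(B(y')-u)$. Thus the seed of
$G_1$ extends to $G_2$, by giving $u$ any point of $\Sigma$ orthogonal to
$\w(B(u))$ and $\g_y$.

Finally, the framework of $G_2$ is generic. Indeed, $\p_y$ and $\p_{y'}$
are algebraic over $K(\p_u)$. So $\p_u$ has transcendence degree
$d-b(u)-1$ over $K(\p_y)$, and $\p_{y'}$ has transcendence degree zero
over $K(\p_y,\p_u)$. But $u$ and $y'$ are non-adjacent in $G_2$, and
$|\p_u-\p_{y'}|=1$. This contradicts Lemma~\ref{lem:free}.
\end{proof}

\subsection{Assembling a faithful framework}

The two lemmas give the following criterion. As in \cite{FKS}, the pinned
vertices are placed last, away from $\Sigma$.

\begin{proposition}\label{prop:main}
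Let $T$ be a set of at most $d$ vertices such that $G-T$ has maximum
degree at most $d-|T|$. Suppose that no three vertices outside $T$ have
the same neighborhood $N$, with $|N|=d$ and $T\subseteq N$. Then $G$ is a
faithful unit distance graph in $\RR^d$.
\end{proposition}
\begin{proof}
Take the strong seed $\w$ of Corollary~\ref{cor:seed}, and let $H$ be
induced by all the free vertices. By Lemmas~\ref{lem:irr}
and~\ref{lem:real}, there are real generic points $\p$ of $\UU(H)$
arbitrarily close to $\w$. Choose one so close that $\p(B(y))$ is
regular, with $r^2<3/4$, for each pinned $y$. Then $S(\p(B(y)))$ consists
of two real points, at distance $2\sqrt{1-r^2}>1$. Place $y$ at one of
them. At most two pinned vertices share a neighborhood, and when two do,
we place them at different points.

Each $\p_v$ has transcendence degree at most $d-b(v)$ over the earlier
points, and these degrees sum to $\dim\UU(H)$. So equality holds for
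every $v$, and $(G,\p)$ is generic. Lemmas~\ref{lem:free}
and~\ref{lem:pinned} now cover all the remaining non-adjacent pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Apply Proposition~\ref{prop:main} with $T=\emptyset$, and with
$d=\Delta+1$ or $d=\Delta$.
\end{proof}

For the main theorem we remove vertices of large degree, as is done in
\cite{FKS}, but we give priority to sets of three twins.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We grow a set $T$, starting from the empty set. With $t:=d-|T|$, we
maintain the condition
\begin{equation}\label{eq:inv}
t\ge0 \quad\text{and}\quad |E(G-T)|<\binom{t+2}{2}.
\end{equation}
Call three vertices outside $T$ a \defn{triple} if they have the same
neighborhood, and this neighborhood has size $d$ and contains $T$. The
vertices of a triple are pairwise non-adjacent, so they meet exactly $3t$
edges of $G-T$. We repeat the following for as long as possible.
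\begin{enumerate}
\item[(a)] If $t\ge1$ and there is a triple, add it to $T$. Here
$3t<\binom{t+2}{2}$, which forces $t\ge3$. Since
$\binom{t+2}{2}-3t=\binom{t-1}{2}$, condition \eqref{eq:inv} is
preserved.
\item[(b)] Otherwise, if $G-T$ has a vertex of degree at least $t+1$, add
that vertex to $T$. Here $G-T$ has an edge, so $t\ge1$. Since
$\binom{t+2}{2}-(t+1)=\binom{t+1}{2}$, condition \eqref{eq:inv} is
preserved.
\end{enumerate}
When this stops, $G-T$ has maximum degree at most $t$. If there is no
triple, we are done by Proposition~\ref{prop:main}.

Suppose that a triple remains. Then $t=0$, and its neighborhood is $T$.
These three vertices were therefore a triple at every earlier stage, and
so only step (a) was ever used. Thus $d=3k$, and $T$ is a union of $k$
sets of size three, each joined to all the preceding ones. Together with
the remaining triple, they span a complete multipartite graph with $k+1$
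parts of size three. Its number of edges is
\[
9\binom{k+1}{2}=\binom{d+2}{2}-1,
\]
so all other vertices of $G$ are isolated.

If $k=1$, this is the stated exception. If $k\ge2$, then $2(k+1)\le d$,
and we use the classical construction of Lenz. Take $k+1$ great circles
of $\Sigma$ in mutually orthogonal planes, and place each part at three
nearby points of its own circle. Put the isolated vertices far from these
points and from each other. This framework is faithful.

The values of $g(d)$ follow, since neither $K_{d+2}$ in $\RR^d$ nor
$K_{3,3}$ in $\RR^3$ has a faithful framework.
\end{proof}

\section{Bipartite graphs}

For bipartite graphs the special framework can be written down directly,
provided that we first add some edges. The added edges are then removed
using a standard fact from rigidity theory: when a framework has no
non-zero equilibrium stress, its edge lengths can be varied independently
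\cite{AR}.

\begin{lemma}\label{lem:delete}
Let $(G^+,\p)$ be a faithful framework of an ordered graph in $\RR^d$.
Suppose that, for every $v$, the vectors $\p_v-\p_u$, $u\in B(v)$, are
linearly independent. Then every subgraph of $G^+$ is a faithful unit
distance graph in $\RR^d$.
\end{lemma}
\begin{proof}
Consider the map that sends a configuration to its squared edge lengths.
A linear dependence among the rows of its Jacobian at $\p$ is a vector
$\omega$ with $\sum_u\omega_{uv}(\p_v-\p_u)=0$ at every vertex $v$. If
$\omega\ne0$, the equation at the last vertex that meets its support
contradicts the hypothesis. So the map is a submersion at $\p$.

Thus there are configurations arbitrarily close to $\p$ in which any
chosen edges are slightly longer than one, and the others have length
exactly one. Close enough to $\p$, the points stay distinct and no new
unit distance appears. Deleting vertices clearly preserves faithfulness.
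\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
The upper bound is Remark~\ref{rem:Fd}. Let $G$ be bipartite, with parts
$P$ and $Q$ and with fewer than $\binom{d+3}{2}-6$ edges. By adding
isolated vertices, we may assume that $|Q|\ge d$. List $Q$ as
$q_1,q_2,\dots$ in order of non-increasing degree.

There is some $j$ with $2\le j\le d-1$ and $\deg q_{j+1}\le d+1-j$.
Otherwise $\deg q_i\ge d+3-i$ for $3\le i\le d$. Then $q_1$ and $q_2$
also have degree at least $d$, and by \eqref{eq:count} there are too many
edges.

Let $T:=\{q_1,\dots,q_j\}$, and form $G^+$ from $G$ by adding all missing
edges between $T$ and $P$. Order it with $T$ first, then $P$, and then
$Q\setminus T$. We realize $G^+$ on complementary spheres, much as in
\cite{AK}. Write $\RR^d=L\oplus M$, an orthogonal sum with $\dim L=j-1$
and $\dim M=d-j+1\ge2$. Place $T$ at the vertices of a regular simplex
inscribed in $\Sigma\cap L$. Its squared edge length is $j/(j-1)\ne1$.
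Place $P$ on $\Sigma\cap M$, in affine general position within $M$, with
no two points at distance one. Every point of $T$ is then at distance one
from every point of $P$.

We place the vertices $q\in Q\setminus T$ one at a time, always outside
$M$. Let $X$ be the set of points of the neighbors of $q$. We have
$|X|\le\dim M\le d-1$. By general position, $X$ is affinely independent,
and $\aff X$ contains no other point of $P$. The points of $Q$ placed so
far lie outside $M$, and so they also miss $\aff X$. By
Lemma~\ref{lem:sphere}(a), a dense open set of real points of $S(X)$
creates no coincidence and no unwanted unit distance. Since $L$ is
orthogonal to $\aff X$, equation \eqref{eq:sphere} shows that $S(X)$ has
real points outside $M$. (This is also clear if $X$ is empty.) So we can
choose a position for $q$ that meets both requirements.

The result is a faithful framework of $G^+$. Each $\p(B(v))$ is an
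affinely independent subset of $\Sigma$ with at most $d$ points, and so
it is regular. Hence Lemma~\ref{lem:delete} applies, and $G$ is a
faithful unit distance graph in $\RR^d$.
\end{proof}

\section{The extremal graphs}

Our results give the least size of an obstruction, but they do not list
the obstructions of that size. For $d=4$, both $K_6$ and $F_4$ have $15$
edges. For $d\ge5$, Theorem~\ref{thm:bip} shows that no bipartite graph
ties with $K_{d+2}$.

\begin{question}
Let $d\ge5$. Apart from isolated vertices, is $K_{d+2}$ the only graph
with $\binom{d+2}{2}$ edges that is not a faithful unit distance graph in
$\RR^d$?
\end{question}

\appendix
\section{Facts from algebraic geometry}

Here a variety is a Zariski locally closed subset of some $\CC^N$, and
irreducibility is meant over $\CC$.

Let $V$ be an irreducible variety defined over a countable field
$K\subset\RR$. A point of $V$ is \defn{generic over $K$} if its
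coordinates have transcendence degree $\dim V$ over $K$. This holds
exactly when every polynomial over the algebraic closure of $K$ that
vanishes at the point vanishes on all of $V$. When no field is mentioned,
we take $K=\QQ$.

\begin{lemma}\label{lem:fibers}
Let $\pi:V\to W$ be a smooth surjective morphism of varieties. If $W$ is
smooth and irreducible, and all the fibers are irreducible of dimension
$k$, then $V$ is smooth and irreducible of dimension $\dim W+k$.
\end{lemma}
\begin{proof}
Only irreducibility needs an argument. Smooth morphisms are Zariski open.
So the images of two non-empty open subsets of $V$ share a point of $W$.
Both subsets meet the fiber over this point. As the fiber is irreducible,
they meet each other.
\end{proof}

\begin{lemma}\label{lem:real}
Let $V$ be a smooth irreducible variety defined over a countable field
$K\subset\RR$. Then the real points that are generic over $K$ are
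Euclidean dense among all the real points of $V$.
\end{lemma}
\begin{proof}
Near a real point, the implicit function theorem gives a holomorphic
chart of $V$ in which the real points correspond to an open subset of
$\RR^{\dim V}$. A polynomial that vanishes on an open set of real points
therefore vanishes on a Euclidean open subset of $V$, and so on all of
$V$. Thus every proper subvariety is nowhere dense among the real points.
Only countably many are defined over the algebraic closure of $K$, and
Baire's theorem finishes the proof.
\end{proof}

\end{document}
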